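\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dive}{div}

\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
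\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Quasiregular values and quasiregular ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed, connected, oriented Riemannian $n$-manifold $M$ is quasiregularly elliptic if and only if some non-constant map $f \in C(\R^n, M) \cap W^{1,n}_\loc(\R^n, M)$ satisfies $\abs{Df}^n \le K J_f + \dist^n(f, f(x_0)) \Sigma$ with $K \ge 0$, $x_0 \in \R^n$, and $\Sigma \in L^1(\R^n) \cap L^{1+\eps}_\loc(\R^n)$. This turns the cohomological obstruction of Heikkil\"a and Kangasniemi into a characterization. The equivalence persists if the integral of $\Sigma$ over the ball of radius $R$ is only $o(\log R)$ and $\Sigma^{1/n}$ is only locally in the Lorentz space $L^{n,1}$, and both of these conditions are sharp. We also characterize the manifolds that admit such a map with a prescribed $K$.
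\end{abstract}

\maketitle

\section{Introduction}

Throughout this article, $n \ge 2$, and $M$ is a closed, connected, oriented, smooth Riemannian $n$-manifold. The \emph{$K$-quasiregular maps} from $\R^n$ to $M$ are the solutions $f \in C(\R^n, M) \cap W^{1,n}_\loc(\R^n, M)$ of
\begin{equation}\label{eq:QR}
\abs{Df(x)}^n \le K J_f(x) \qquad \text{for a.e.\ } x \in \R^n,
\end{equation}
where $\abs{Df}$ is the operator norm of the derivative and $J_f$ is the Jacobian. If \eqref{eq:QR} has a non-constant solution, which forces $K \ge 1$, then $M$ is \emph{$K$-quasiregularly elliptic}. It is \emph{quasiregularly elliptic} if this happens for some $K$.

Quasiregular ellipticity strongly restricts the topology of $M$. The fundamental group has growth of order at most $n$ by a theorem of Varopoulos \cite[Theorem X.5.1]{VSC}, and it is virtually abelian by a theorem of Manin and Prywes \cite{MP}. Following the bounds on Betti numbers by Bonk and Heinonen \cite{BH} and Prywes \cite{Prywes}, Heikkil\"a and Pankka \cite{HP} showed that the graded algebra $H^*(M;\R)$ embeds into $\wedge^* \R^n$.

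Kangasniemi and Onninen \cite{KO-Reshetnyak} introduced a relaxation of \eqref{eq:QR} that is restrictive only near one value. Given $K \ge 0$ and $\Sigma \in L^1_\loc(\R^n)$, a map $f \in W^{1,n}_\loc(\R^n, M)$ has a \emph{$(K,\Sigma)$-quasiregular value at $y_0 \in M$} if
\begin{equation}\label{eq:QRval}
\abs{Df(x)}^n \le K J_f(x) + \dist^n(f(x), y_0) \Sigma(x) \qquad \text{for a.e.\ } x \in \R^n.
\end{equation}
We may, and always do, take $\Sigma \ge 0$. Heikkil\"a and Kangasniemi \cite[Theorem 1.1]{HK} proved that $H^*(M;\R)$ still embeds into $\wedge^* \R^n$ if a non-constant continuous map $\R^n \to M$ has a $(K,\Sigma)$-quasiregular value in its image, with $\Sigma \in L^1(\R^n) \cap L^{1+\eps}_\loc(\R^n)$.

We show that under these assumptions $M$ is in fact quasiregularly elliptic. We also weaken both assumptions on $\Sigma$. In place of global integrability, we require
\begin{equation}\label{eq:growth}
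\liminf_{R \to \infty} \frac{1}{\log R} \int_{\B^n_R} \Sigma = 0,
\end{equation}
where $\B^n_R = \B^n(0,R)$. In place of higher integrability, we use a condition at a single point: we call $x_0$ a \emph{Dini point of $\Sigma$} if
\begin{equation}\label{eq:Dini}
\int_0^1 \left( \dashint_{\B^n(x_0,r)} \Sigma^{\frac{p}{n}} \right)^{\frac1p} \dd r < \infty \qquad \text{for every } p \in [1,n).
\end{equation}
The following is our main result.

\begin{thm}\label{thm:main}
Let $n \ge 2$, and let $M$ be a closed, connected, oriented Riemannian $n$-manifold. The following conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item\label{it:elliptic} $M$ is quasiregularly elliptic.
\item\label{it:strong} Some non-constant $f \in C(\R^n, M) \cap W^{1,n}_\loc(\R^n, M)$ has a $(K,\Sigma)$-quasiregular value in its image, where $K \ge 0$ and $\Sigma \in L^1(\R^n) \cap L^{1+\eps}_\loc(\R^n)$ for some $\eps > 0$.
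\item\label{it:weak} Some non-constant $f \in C(\R^n, M) \cap W^{1,n}_\loc(\R^n, M)$ has a $(K,\Sigma)$-quasiregular value at $f(x_0)$, where $K \ge 0$, the function $\Sigma \in L^1_\loc(\R^n)$ satisfies \eqref{eq:growth}, and $x_0$ is a Dini point of $\Sigma$.
\end{enumerate}
\end{thm}

Thus every obstruction to quasiregular ellipticity is an obstruction for quasiregular values, and there are no others. The results quoted above, together with the three-dimensional classification that follows from the work of Jormakka \cite{Jormakka} and geometrization, give the next corollary. Its first assertion contains \cite[Theorem 1.1]{HK}.

\begin{cor}\label{cor:topology}
If $M$ satisfies condition \ref{it:weak} of Theorem \ref{thm:main}, then $H^*(M;\R)$ embeds into $\wedge^* \R^n$ as a graded algebra, and $\pi_1(M)$ is virtually abelian of rank at most $n$. If moreover $n = 3$, then $M$ is covered by $\S^3$, $\S^2 \times \S^1$, or the $3$-torus.
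\end{cor}

The statement on $\pi_1(M)$ cannot be recovered from the cohomological obstruction, even by passing to finite covers. For instance, if $n \ge 5$, then by \cite{Kervaire} there is a homology $n$-sphere whose fundamental group is Higman's group, which is infinite and has no proper subgroups of finite index.

\subsection{The assumptions on \texorpdfstring{$\Sigma$}{Sigma}}

Every point is a Dini point if $\Sigma^{1/n}$ is in the Lorentz space $L^{n,1}_\loc(\R^n)$; see Lemma \ref{lem:Lorentz}. This covers $\Sigma \in L^{1+\eps}_\loc(\R^n)$, and more generally $\Sigma \log^\mu(e+\Sigma) \in L^1_\loc(\R^n)$ with $\mu > n-1$. These thresholds are familiar from the continuity of Sobolev functions \cite{Stein, KKM} and of maps of generalized finite distortion \cite{DKO}. Beyond the logarithmic growth rate, or beyond $L^{n,1}$, no restriction on $M$ remains.

\begin{prop}\label{prop:sharp}
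For every $M$ and every $y_0 \in M$, there is a non-constant map $f \in C(\R^n, M) \cap W^{1,n}_\loc(\R^n, M)$ with a $(1,\Sigma)$-quasiregular value at $f(0) = y_0$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item for some $\Sigma \in L^{1+\eps}(\R^n)$, $\eps > 0$, with $\int_{\B^n_R} \Sigma = O(\log R)$ as $R \to \infty$;
\item for every radial non-increasing $\Sigma \in L^1(\R^n)$ with $\Sigma^{1/n} \notin L^{n,1}_\loc(\R^n)$.
\end{enumerate}
\end{prop}

\subsection{The distortion constant}

We say that $M$ is \emph{dominated by the sphere} if there is a continuous map $\S^n \to M$ of non-zero degree. Equivalently, the universal cover of $M$ is a closed rational homology sphere; see Goldstein and Haj{\l}asz \cite{GH}. For all other manifolds, Theorem \ref{thm:main} holds with no loss in $K$.

\begin{thm}\label{thm:fixedK}
Fix $K \ge 1$. Each of the conditions \ref{it:strong} and \ref{it:weak} of Theorem \ref{thm:main} holds with this $K$ if and only if $M$ is $K$-quasiregularly elliptic or dominated by the sphere.
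\end{thm}

The second alternative cannot be omitted. Indeed, for $n \ge 3$, the sphere with a metric that is not conformally flat is not $1$-quasiregularly elliptic \cite[Proposition 1.4]{BH}.

\subsection{Methods used in the proofs}

Theorem \ref{thm:main} has an analytic and a topological component. The analytic one is a Liouville theorem.

\begin{thm}\label{thm:Liouville}
Let $K \ge 0$ and $y_0 \in M$, and suppose that $M$ is neither $K$-quasiregularly elliptic nor dominated by the sphere. Then there exists $c = c(M,K,y_0) > 0$ with the following property. If $f \in C(\R^n, M) \cap W^{1,n}_\loc(\R^n, M)$ has a $(K,\Sigma)$-quasiregular value at $y_0$, where $\Sigma \in L^1_\loc(\R^n)$ and
\begin{equation}\label{eq:growth_c}
\liminf_{R \to \infty} \frac{1}{\log R} \int_{\B^n_R} \Sigma < c,
\end{equation}
then either $f \equiv y_0$, or $f^{-1}\{y_0\}$ contains no Dini point of $\Sigma$.
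\end{thm}

For Euclidean targets, single-value Liouville theorems were proved in \cite{KO-Heterogeneous} and developed further in \cite{KOZ, KZ}.

The proof of Theorem \ref{thm:Liouville} starts from a bound for the energy of $f$ on balls where $\Sigma$ has small integral. We obtain it by a rescaling argument of the type used by Brody \cite{Brody}, Miniowitz \cite{Miniowitz}, and Bonk and Heinonen \cite{BH}. The scales are selected by energy, as in the work of Ikonen and Pim \cite{IP} on the case $\Sigma = 0$. The rescaling theorem for quasiregular values in \cite{KO-Rescaling} also magnifies the target, and hence does not see $M$. Our energy bound implies that $f$ has small oscillation on many large spheres. A differential inequality along these spheres then shows that $f$ has degree zero at $y_0$ on large balls. From there we follow the scheme of Kangasniemi and Onninen \cite{KO-Heterogeneous, KO-Reshetnyak}: vanishing degree gives $\abs{Df}/\dist(f,y_0) \in L^n_\loc$, and a regularity estimate for the logarithm of the distance finishes the proof. To reach \eqref{eq:Dini}, we perform this estimate below the exponent $n$, using a theorem of Iwaniec and Sbordone \cite{IS}. In contrast to \cite{HK}, we do not use the single-value Reshetnyak theorem.

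The topological component deals with the manifolds that Theorem \ref{thm:Liouville} leaves out.

\begin{prop}\label{prop:dominated}
If $M$ is dominated by the sphere, then $M$ is quasiregularly elliptic.
\end{prop}

The counterpart of this for ellipticity in the Lipschitz sense is immediate; see \cite{MP}. We know of no published reference for the quasiregular statement, and prove it for $n \ge 4$ by constructing a piecewise linear branched cover $\S^1 \times \S^{n-1} \to M$. The construction builds on Hopf's theorem on the geometric degree \cite{Hopf}, and on Alexander's idea \cite{Alexander} of correcting a wrongly oriented simplex by mapping it to the outside of its image. See also Edmonds \cite{Edmonds} for deformations to branched covers in dimension three.

\subsection{The organization of this paper}

Section \ref{sect:prelims} collects the tools. Section \ref{sect:energy} contains the energy bounds, which are used in Section \ref{sect:Liouville} to prove Theorem \ref{thm:Liouville}. In Section \ref{sect:main}, we deduce Theorems \ref{thm:main} and \ref{thm:fixedK} and construct the examples of Proposition \ref{prop:sharp}. The proof of Proposition \ref{prop:dominated} is independent of the analysis, and is given last, in Section \ref{sect:branched}.

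\section{Preliminaries}\label{sect:prelims}

For a ball $B \subset \R^n$, we write $2B$ for the concentric ball of twice the radius. Sobolev maps into $M$ are defined through a fixed isometric embedding of $M$ into a Euclidean space. The \emph{energy} of $f$ on a set is the integral of $\abs{Df}^n$ over it.

\subsection{Restrictions to spheres and the degree}

Let $\Omega \subset \R^n$ be open, and let $f \in C(\Omega, M) \cap W^{1,n}_\loc(\Omega, M)$. We call a ball $B = \B^n(x,r)$ with $\overline{B} \subset \Omega$ \emph{regular for $f$} if
\[
e_f(B) := r \int_{\partial B} \abs{Df}^n < \infty,
\]
the restriction $f\vert_{\partial B}$ is in $W^{1,n}(\partial B, M)$ with the tangential part of $Df$ as its derivative, and $\int_B f^* d\tau = \int_{\partial B} f^* \tau$ for every smooth $(n-1)$-form $\tau$ on $M$. By mollification and Fubini's theorem, for each center $x$, almost every admissible radius gives a regular ball. We have
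\begin{equation}\label{eq:polar}
\int_a^b e_f(\B^n(x,r)) \frac{\dd r}{r} = \int_{\B^n(x,b) \setminus \B^n(x,a)} \abs{Df}^n.
\end{equation}
On a regular ball, the inequalities of Morrey and H\"older give
\begin{equation}\label{eq:Morrey}
\diam f(\partial B) \le C(n) e_f(B)^{\frac1n}, \qquad
\int_{\partial B} \abs{Df}^{n-1} \le C(n) e_f(B)^{\frac{n-1}{n}}.
\end{equation}
We also use the degree formula: if a smooth $n$-form $\omega$ has compact support in the component of $y$ in $M \setminus f(\partial B)$, then
\begin{equation}\label{eq:degree}
\int_B f^* \omega = \deg(f,y,B) \int_M \omega,
\end{equation}
where $\deg(f,y,B) \in \Z$ is the topological degree. See \cite{FG} and \cite[Section 2.2]{HK}.

A \emph{coordinate ball} is an open set $V \subset M$ with $\vol(V) < \vol(M)/2$ that is mapped onto a Euclidean ball by a chart defined near $\overline{V}$.

\begin{lemma}\label{lem:Stokes}
Let $B$ be regular for $f$, and let $f(\partial B)$ be contained in a coordinate ball $V$. Suppose that $M$ is not dominated by the sphere, or that $\int_B \abs{Df}^n \le \vol(M)/2$. Then
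\[
\int_B f^* \omega = \int_{\partial B} f^* \tau
\]
whenever $\omega$ is a smooth $n$-form on $M$ and $\tau$ is a smooth primitive of $\omega\vert_V$.
\end{lemma}

\begin{proof}
Choose a smaller closed ball $V' \subset V$ containing $f(\partial B)$. The degree $\deg(f,\cdot,B)$ has a constant value $m$ on the connected set $M \setminus V'$. We can extend $f\vert_{\overline{B}}$ to a continuous map $\S^n \to M$ that sends the complement of $B$ into $V'$, and this map has degree $m$. Thus $m = 0$ under the first assumption. Under the second one, \eqref{eq:degree} gives $\abs{m} \vol(M \setminus V) \le \int_B \abs{J_f} \le \vol(M)/2$, so again $m = 0$.

Let $\eta \in C^\infty_0(V)$ equal $1$ near $V'$. The form $\omega - d(\eta\tau)$ is supported in $M \setminus V'$, so its pull-back has zero integral over $B$. The claim follows since $B$ is regular.
\end{proof}

\begin{lemma}\label{lem:isoperimetric}
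There exist $\eps_0 \in (0, \vol(M)/2]$ and $C$, depending only on $M$, such that $\abs{\int_B J_f} \le C e_f(B)$ whenever $B$ is regular for $f$, $\int_B \abs{Df}^n \le \eps_0$, and $e_f(B) \le 2\eps_0$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many coordinate balls, and on each fix a primitive of $\vol_M$ that is smooth up to the boundary. If $\eps_0$ is small, then by \eqref{eq:Morrey} one of these balls contains $f(\partial B)$. After subtracting a form with constant coefficients, its primitive $\tau$ vanishes at a point of $f(\partial B)$. Then $\abs{\tau} \le C \diam f(\partial B)$ on $f(\partial B)$, and it remains to apply Lemma \ref{lem:Stokes} and \eqref{eq:Morrey}.
\end{proof}

\subsection{Manifolds dominated by the sphere}

A map $\S^n \to M$ of non-zero degree lifts to the universal cover of $M$. Hence that cover is closed and is itself dominated by the sphere. We need the following special case of Hopf's theorem \cite{Hopf}. The balls in it are closed, and may be taken either smooth or piecewise linear (PL).

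\begin{lemma}\label{lem:Hopf}
Suppose that $M$ is simply connected and admits a map $\S^n \to M$ of degree $\ell \ge 1$. Let $V \subset M$ be a ball, and let $U_1, \dots, U_\ell \subset \S^n$ be disjoint balls. Then any orientation-preserving homeomorphisms $U_i \to V$ extend to a continuous map $\S^n \to M$ that sends the complement of $\bigcup_i U_i$ into $M \setminus \intr V$.
\end{lemma}

\begin{proof}
The space $M_0 = M \setminus \intr V$ is simply connected, and the pair $(M,M_0)$ is $(n-1)$-connected. By the relative Hurewicz theorem, $\pi_n(M,M_0) \cong H_n(M,M_0) \cong \Z$, with generator $[V]$. The class $\ell[V]$ comes from $\pi_n(M)$, so $\ell[\partial V] = 0$ in $\pi_{n-1}(M_0)$. Up to sign, this is the only obstruction to extending the boundary maps $\partial U_i \to M_0$ over $\S^n \setminus \bigcup_i \intr U_i$.
\end{proof}

\subsection{Lorentz spaces and Dini points}

Let $h \ge 0$ be a measurable function on a unit ball, and let $h^\#(r)$ be its symmetric non-increasing rearrangement, viewed as a function of the radius. Then $h \in L^{n,1}$ if and only if $\int_0^1 h^\#(r) \dd r < \infty$.

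\begin{lemma}\label{lem:Lorentz}
If $\Sigma^{1/n} \in L^{n,1}_\loc(\R^n)$, then every $x_0 \in \R^n$ is a Dini point of $\Sigma$.
\end{lemma}

\begin{proof}
Let $h$ be the restriction of $\Sigma^{1/n}$ to $\B^n(x_0,1)$, and put $h_j = h^\#(2^{-j})$, so that $\sum_{j \ge 1} 2^{-j} h_j < \infty$. For $1 \le p < n$ and $2^{-k-1} < r \le 2^{-k}$, we have
\[
\left( \dashint_{\B^n(x_0,r)} h^p \right)^{\frac1p}
\le C \Bigl( \sum_{j > k} 2^{(k-j)n} h_j^p \Bigr)^{\frac1p}
\le C \sum_{j > k} 2^{(k-j)\frac{n}{p}} h_j.
\]
Multiply by $2^{-k}$ and sum over $k \ge 0$. As $n/p > 1$, the result is at most $C(n,p) \sum_j 2^{-j} h_j$.
\end{proof}

\subsection{Stability of the Hodge decomposition}

We use the following case of a theorem of Iwaniec and Sbordone.

\begin{thm}[{\cite[Theorems 3 and 4]{IS}}]\label{thm:IS}
Let $B \subset \R^n$ be a ball, $0 < \alpha \le 1/4$, $p = n - \alpha$, and $v \in W^{1,p}_0(B)$. Then $\abs{\nabla v}^{-\alpha} \nabla v = \nabla \varphi + \Xi$, where $\varphi \in W^{1,p/(1-\alpha)}_0(B)$ and
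\[
\norm{\Xi}_{L^{p/(1-\alpha)}(B)} \le C(n) \alpha \norm{\nabla v}_{L^p(B)}^{1-\alpha}.
\]
\end{thm}

\section{Non-ellipticity implies energy bounds}\label{sect:energy}

The first result of this section is the only place where we use the absence of $K$-quasiregular maps.

\begin{prop}\label{prop:Brody}
Let $K \ge 0$, and suppose that $M$ is not $K$-quasiregularly elliptic. Then there exist $\delta, N > 0$, depending only on $M$ and $K$, with the following property. If $B \subset \R^n$ is a ball and $f \in C(2B, M) \cap W^{1,n}(2B, M)$ satisfies $\abs{Df}^n \le K J_f + \sigma$ a.e., where $\sigma \ge 0$ and $\int_{2B} \sigma \le \delta$, then $\int_B \abs{Df}^n \le N$.
\end{prop}

\begin{proof}
Suppose not. By scale invariance, there are then maps $f_j$ on $\B^n_2$, with corresponding functions $\sigma_j$, such that $\int_{\B^n_2} \sigma_j \to 0$ and $\int_{\B^n_1} \abs{Df_j}^n \to \infty$. Let $\eps_0$ be as in Lemma \ref{lem:isoperimetric}.

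\emph{Step 1: Rescaling.} Let $t_j$ be the infimum of all $t \in (0,1/2]$ such that $f_j$ has energy at least $\eps_0$ on some ball $\B^n(x, t(2-\abs{x}))$ with $\abs{x} < 2$. By a covering argument, $t_j$ is defined for large $j$ and tends to zero. By absolute continuity of the integral, $t_j > 0$. Choose $x_j \in \B^n_2$ and $r_j \le 2t_j(2-\abs{x_j})$ such that $f_j$ has energy at least $\eps_0$ on $\B^n(x_j,r_j)$. Set
\[
F_j(x) = f_j(x_j + r_j x), \qquad \dd\mu_j = \abs{DF_j}^n \dd x.
\]
Given $R > 0$, for large $j$ every $y \in \B^n(x_j, R r_j)$ satisfies $2 - \abs{y} \ge (2-\abs{x_j})/2$, and hence $r_j/5 < t_j(2-\abs{y})$. Therefore, for large $j$,
\[
\mu_j(\B^n_1) \ge \eps_0 \qquad \text{and} \qquad \mu_j(\B^n(x,1/5)) < \eps_0 \quad \text{for } \abs{x} < R.
\]
Moreover, for every fixed ball $B$,
\begin{equation}\label{eq:almost_QR}
\mu_j(B) \le K \int_B J_{F_j} + \int_{\B^n_2} \sigma_j
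\end{equation}
as soon as $F_j$ is defined on $B$. After passing to a subsequence, $F_j$ converges a.e.\ and weakly in $W^{1,n}_\loc$ to a map $F \colon \R^n \to M$, and $\mu_j$ converges vaguely to a Radon measure $\mu$. We have $\mu \ne 0$, and $\abs{DF}^n \dd x \le \mu$ by lower semicontinuity.

\emph{Step 2: Continuity of $F$.} Let $x \in \R^n$ and $\rho \le 1/10$, and denote $A = \B^n(x,2\rho) \setminus \B^n(x,\rho)$. By \eqref{eq:polar}, for large $j$ there is a ball $B = \B^n(x,r)$ with $\rho < r < 2\rho$ which is regular for $F_j$ and has $e_{F_j}(B) \le 2\mu_j(A)$. Lemma \ref{lem:isoperimetric} and \eqref{eq:almost_QR} give $\mu_j(\B^n(x,\rho)) \le C \mu_j(A) + o(1)$ with $C = C(M,K) \ge 1$. Filling the hole, we obtain
\[
\mu_j(\B^n(x,\rho)) \le \frac{C}{C+1} \mu_j(\B^n(x,2\rho)) + o(1).
\]
We iterate this finitely many times and let $j \to \infty$. It follows that $\mu(\B^n(x,\rho)) \le C' \rho^\beta$, with $C', \beta > 0$ independent of $x$ and $\rho$. By Morrey's Dirichlet growth theorem, we may take $F$ to be continuous.

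\emph{Step 3: The distortion inequality.} Fix $x \in \R^n$, a coordinate ball $V$ containing $F(x)$, and a primitive $\tau$ of $\vol_M$ on $V$. For almost every sufficiently small $r < 1/5$, the ball $B = \B^n(x,r)$ has the following properties: $F(\overline{B}) \subset V$; the ball is regular for $F$ and for $F_j$ with $j$ large; $F_j \to F$ a.e.\ on $\partial B$; and, by Fatou's lemma, $\liminf_j e_{F_j}(B) < \infty$. Along a subsequence, $F_j\vert_{\partial B}$ therefore converges to $F\vert_{\partial B}$ uniformly and weakly in $W^{1,n}$. The minors of order $n-1$ of the tangential derivatives then converge weakly in $L^{n/(n-1)}(\partial B)$. Along this subsequence, the small energy case of Lemma \ref{lem:Stokes} gives
\[
\int_B J_{F_j} = \int_{\partial B} F_j^* \tau \longrightarrow \int_{\partial B} F^* \tau = \int_B J_F.
\]
By \eqref{eq:almost_QR}, we conclude that
\[
\int_B \abs{DF}^n \le \mu(B) \le K \int_B J_F.
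\]
Lebesgue differentiation shows that $F$ satisfies \eqref{eq:QR}. If $F$ were constant, the second inequality would give $\mu = 0$. So $M$ is $K$-quasiregularly elliptic, a contradiction.
\end{proof}

The next lemma lets us pass from a bound on one sphere to a bound on the ball inside it.

\begin{lemma}\label{lem:filling}
Suppose that $M$ is not dominated by the sphere. For every $\Lambda > 0$, there exists $\Lambda' = \Lambda'(M,\Lambda)$ such that $\abs{\int_B J_f} \le \Lambda'$ whenever $B$ is regular for $f$ and $e_f(B) \le \Lambda$.
\end{lemma}

\begin{proof}
Otherwise, there are maps $f_j$ for which $B = \B^n_1$ is regular, $e_{f_j}(B) \le \Lambda$, and $\abs{\int_B J_{f_j}} \to \infty$. The restrictions $f_j\vert_{\partial B}$ are equicontinuous by Morrey's inequality. After passing to a subsequence, $\dist(f_j,f_1)$ is less than half the injectivity radius of $M$ on $\partial B$. The geodesic homotopies $h_j \colon \partial B \times [0,1] \to M$ from $f_1$ to $f_j$ are then continuous and uniformly bounded in $W^{1,n}$. Together, $f_1$, $h_j$, and $f_j$ form a continuous $W^{1,n}$-map on $\partial(B \times [0,1])$, which is bilipschitz equivalent to $\S^n$. This map has degree zero, so
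\[
\abs{\int_B J_{f_j} - \int_B J_{f_1}} \le \int_{\partial B \times [0,1]} \abs{Dh_j}^n.
\]
The right-hand side is bounded, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:good_radii}
Suppose that $M$ is neither $K$-quasiregularly elliptic nor dominated by the sphere, and let $\kappa > 0$. There exists $c_1 = c_1(M,K,\kappa) > 0$ with the following property. Let $f \in C(\R^n, M) \cap W^{1,n}_\loc(\R^n, M)$ have a $(K,\Sigma)$-quasiregular value, and let $r_0 > 0$. If $R$ is sufficiently large and $\int_{\B^n_R} \Sigma \le c_1 \log R$, then the set
\[
\mathcal{R} = \{ r \in (r_0,R) : \B^n_r \text{ is regular for } f \text{ and } \diam f(\partial \B^n_r) < \kappa \}
\]
satisfies $\int_{\mathcal{R}} \dd r/r \ge (\log R)/4$.
\end{lemma}

\begin{proof}
Let $D = \diam M$ and $\sigma = D^n \Sigma$, so that $\abs{Df}^n \le K J_f + \sigma$. Let $\delta$ and $N$ be as in Proposition \ref{prop:Brody}. By \eqref{eq:Morrey}, there is $\eps_1 > 0$ such that $e_f(B) \le \eps_1$ implies $\diam f(\partial B) < \kappa$ for regular $B$. We take $c_1 = D^{-n} \min(\delta/5, \eps_1/8)$.

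For large $R$, the region $\sqrt{R} < \abs{x} < R$ contains at least $(\log R)/5$ disjoint annuli of the form $a/2 < \abs{x} < 4a$. The integral of $\sigma$ over one of them is at most $\delta$. For this $a$, cover the set $a \le \abs{x} \le 2a$ by $C(n)$ balls of radius $a/4$ centered in it. By Proposition \ref{prop:Brody}, the energy of $f$ on this set is at most $C(n)N$. Hence there is a regular ball $\B^n_r$ with $a < r < 2a$ and $e_f(\B^n_r) \le 2C(n)N$. Lemma \ref{lem:filling} now gives
\[
\int_{\B^n_{\sqrt{R}}} \abs{Df}^n \le K \int_{\B^n_r} J_f + \int_{\B^n_r} \sigma \le C(M,K) + \frac{\eps_1}{8} \log R.
\]
By \eqref{eq:polar} and Chebyshev's inequality on $(r_0,\sqrt{R})$,
\[
\int_{\mathcal{R}} \frac{\dd r}{r} \ge \frac12 \log R - \log r_0 - \frac{C(M,K)}{\eps_1} - \frac18 \log R.
\]
This is at least $(\log R)/4$ for large $R$.
\end{proof}

\section{Proof of Theorem \ref{thm:Liouville}}\label{sect:Liouville}

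Let $M$, $K$, and $y_0$ be as in Theorem \ref{thm:Liouville}, and let $f \in C(\R^n, M) \cap W^{1,n}_\loc(\R^n, M)$ satisfy \eqref{eq:QRval}. Unless otherwise indicated, the constants in this section depend only on $M$, $K$, and $y_0$.

\subsection{The logarithmic energy}

Choose coordinates $z$ centered at $y_0$ in which $\vol_M = dz_1 \wedge \dots \wedge dz_n$, and a coordinate ball $V_0 = \{\abs{z} < r_1\}$ with $r_1 \le 1$. Complete $V_0$ to a cover of $M$ by coordinate balls $V_0, \dots, V_l$ with $y_0 \notin \overline{V_i}$ for $i \ge 1$. Let $\kappa$ be a Lebesgue number of this cover, and let $c_1$ be given by Lemma \ref{lem:good_radii}.

Fix a function $\varrho$ on $M$ which equals $\abs{z}$ on $V_0$ and is smooth and positive outside $y_0$. It is Lipschitz and comparable to $\dist(\cdot,y_0)$. For $L \ge 1$, define
\[
\varrho_L = (\varrho^2 + e^{-2L})^{\frac12}, \qquad
\omega_L = \varrho_L^{-n} \vol_M, \qquad
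E_L(r) = \int_{\B^n_r} \frac{\abs{Df}^n}{\varrho_L(f)^n}.
\]
Dividing \eqref{eq:QRval} by $\varrho_L(f)^n$ and integrating, we get
\begin{equation}\label{eq:EL}
\abs{\int_{\B^n_r} f^* \omega_L} \le E_L(r) \le K \int_{\B^n_r} f^* \omega_L + C \int_{\B^n_r} \Sigma.
\end{equation}

On each $V_i$, the radial homotopy formula of the Poincar\'e lemma yields a smooth primitive $\tau_L$ of $\omega_L$, and we claim that
\begin{equation}\label{eq:primitive}
\abs{\tau_L} \le C L \varrho_L^{1-n}.
\end{equation}
For $i \ge 1$, this holds because $\omega_L$ is bounded on $V_i$ uniformly in $L$. On $V_0$, the formula gives
\[
\abs{\tau_L}(z) \le C \abs{z}^{1-n} \int_0^{\abs{z}} \frac{t^{n-1} \dd t}{(t^2 + e^{-2L})^{n/2}}.
\]
The right-hand side is at most $C e^{(n-1)L}$ for $\abs{z} \le e^{-L}$, and at most $C(1+L)\abs{z}^{1-n}$ otherwise. This proves \eqref{eq:primitive}.

\begin{lemma}\label{lem:ODE}
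There is a constant $C_2$ such that, if \eqref{eq:growth_c} holds with $0 < c \le c_1$, then
\[
\liminf_{L \to \infty} \frac{E_L(r_0)}{L} \le C_2 c^{\frac{n-1}{n}} \qquad \text{for every } r_0 > 0.
\]
\end{lemma}

\begin{proof}
Take a large $R$ with $\int_{\B^n_R} \Sigma \le c \log R$, and let $\mathcal{R}$ be as in Lemma \ref{lem:good_radii}. If $r \in \mathcal{R}$, then $f(\partial \B^n_r)$ lies in some $V_i$. For a.e.\ such $r$, Lemma \ref{lem:Stokes}, \eqref{eq:primitive}, and H\"older's inequality give
\[
\int_{\B^n_r} f^* \omega_L
\le C L \int_{\partial \B^n_r} \frac{\abs{Df}^{n-1}}{\varrho_L(f)^{n-1}}
\le C L \bigl( r E_L'(r) \bigr)^{\frac{n-1}{n}}.
\]
By \eqref{eq:EL}, there is hence a constant $C_1$ such that the non-decreasing, absolutely continuous function $\Phi = E_L - C_1 c \log R$ satisfies
\[
\Phi(r) \le C_1 L \bigl( r \Phi'(r) \bigr)^{\frac{n-1}{n}} \qquad \text{for a.e.\ } r \in \mathcal{R}.
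\]
If $\Phi(r_0) > 0$, it follows that
\[
\frac{\log R}{4} \le (C_1 L)^{\frac{n}{n-1}} \int_{r_0}^R \Phi' \Phi^{-\frac{n}{n-1}} \dd r
\le (n-1) (C_1 L)^{\frac{n}{n-1}} \Phi(r_0)^{-\frac{1}{n-1}}.
\]
Thus, whatever the sign of $\Phi(r_0)$,
\[
E_L(r_0) \le C_1 c \log R + C L^n (\log R)^{1-n}.
\]
The claim follows by choosing $L = c^{1/n} \log R$, since $R$ can be taken arbitrarily large.
\end{proof}

Integrality of the degree improves this to a uniform bound. We write $s_n$ for the area of the unit sphere in $\R^n$.

\begin{lemma}\label{lem:finite}
Suppose that $f \not\equiv y_0$, and that $\liminf_{L \to \infty} E_L(r_0)/L < s_n$ for every $r_0 > 0$. Then $f \ne y_0$ a.e., $\abs{Df}/\varrho(f) \in L^n_\loc(\R^n)$, and $\log \varrho(f) \in W^{1,n}_\loc(\R^n)$.
\end{lemma}

\begin{proof}
Let $Z = f^{-1}\{y_0\}$. Fix $r_0$, and choose $L_j \to \infty$ with $\sup_j E_{L_j}(r_0)/L_j < s_n$. The functions $v_j = L_j^{-1} \log \varrho_{L_j}(f)$ equal $-1$ on $Z$ and tend to $0$ at every other point. Moreover,
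\[
\int_{\B^n_{r_0}} \abs{\nabla v_j}^n \le C L_j^{-n} E_{L_j}(r_0) \longrightarrow 0.
\]
By Fatou's lemma and Morrey's inequality, for a.e.\ $r < r_0$ the oscillation of $v_j$ on $\partial \B^n_r$ tends to zero along a subsequence. For such $r$, the sphere $\partial \B^n_r$ is either contained in $Z$ or disjoint from it. We fix such an $r$ for which $\B^n_r$ is regular, and show that $\int_{\B^n_r} f^* \omega_L$ is bounded in $L$.

If $\partial \B^n_r \subset Z$, then this integral vanishes by Lemma \ref{lem:Stokes}. Otherwise, let $m = \deg(f,y_0,\B^n_r)$. Let $\eta$ be a smooth cutoff which equals $1$ near $y_0$ and is supported in a ball around $y_0$ that misses $f(\partial \B^n_r)$. The forms $(1-\eta)\omega_L$ are uniformly bounded, so \eqref{eq:degree} gives
\[
\int_{\B^n_r} f^* \omega_L = m \int_M \eta \omega_L + O(1) = m s_n L + O(1).
\]
The first inequality of \eqref{eq:EL}, used with $L = L_j$, forces $\abs{m} < 1$. Thus $m = 0$, and the integral is again bounded.

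The second inequality of \eqref{eq:EL} now shows that $\sup_L E_L(r) < \infty$, and $r$ can be taken arbitrarily large. Consequently, the gradients of the functions $\log \varrho_L(f)$ are bounded in $L^n_\loc$. Since $f \not\equiv y_0$, these functions are uniformly bounded on some ball. By the Poincar\'e inequality, their monotone limit $\log \varrho(f)$ is in $W^{1,n}_\loc(\R^n)$. In particular $Z$ is a null set, and the remaining claim follows by monotone convergence.
\end{proof}

\subsection{Regularity at Dini points}

The last ingredient is local and Euclidean.

\begin{lemma}\label{lem:Dini}
Let $\Omega \subset \R^n$ be a ball, and let $F \in C(\Omega,\R^n) \cap W^{1,n}(\Omega,\R^n)$ satisfy $\abs{DF}^n \le K J_F + \abs{F}^n \Sigma$ a.e., with any $K \ge 0$. Suppose that $u = \log \abs{F} \in W^{1,n}(\Omega)$ and $g = \abs{DF}/\abs{F} \in L^n(\Omega)$. Then $F(x_0) \ne 0$ at every Dini point $x_0 \in \Omega$ of $\Sigma$.
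\end{lemma}

\begin{proof}
Let $h = \Sigma^{1/n}$ and $b = (\adj DF) F / \abs{F}^n$. Then $\nabla u \cdot b = J_F/\abs{F}^n$, and
\begin{equation}\label{eq:divcurl}
\abs{\nabla u} \le g, \qquad \abs{b} \le g^{n-1}, \qquad g^n \le K \nabla u \cdot b + h^n.
\end{equation}
For $s > 0$, the Piola identity gives
\[
\dive \frac{(\adj DF) F}{(\abs{F}^2 + s^2)^{n/2}} = \frac{n s^2 J_F}{(\abs{F}^2 + s^2)^{n/2+1}}.
\]
The right-hand side is dominated by $n g^n$ and tends to zero a.e.\ as $s \to 0$. Hence $\dive b = 0$ in the sense of distributions.

Let $0 < \alpha \le 1/4$ and $p = n - \alpha$. Put $X = \abs{\nabla u}^{-\alpha} \nabla u \cdot b$, with $X = 0$ where $\nabla u = 0$, and note that $\abs{X} \le g^p$. At points where $g^n > 2h^n$, \eqref{eq:divcurl} gives $2K \nabla u \cdot b \ge g^n > 0$, and therefore $2KX \ge g^p$. At the other points, $g^p \le 2h^p$. In both cases,
\begin{equation}\label{eq:pointwise}
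g^p \le 2K X + 2(1+2K) h^p.
\end{equation}

Let $B = \B^n(x_0,r)$ with $2B \subset \Omega$, and let $A = 2B \setminus B$. Set $v = \eta (u - u_A)$, where $u_A$ is the mean of $u$ over $A$, and $\eta \in C^\infty_0(2B,[0,1])$ satisfies $\eta = 1$ on $B$ and $\abs{\nabla \eta} \le 2/r$. By the Poincar\'e inequality, $\norm{\nabla v}_{L^p(A)} \le C(n) \norm{g}_{L^p(A)}$. We apply Theorem \ref{thm:IS} to $v$ on $2B$. The exponents $p/(1-\alpha)$ and $p/(n-1)$ are conjugate, and $\int_{2B} \nabla \varphi \cdot b = 0$. Thus
\[
\int_B X = \int_{2B} \Xi \cdot b - \int_A \abs{\nabla v}^{-\alpha} \nabla v \cdot b
\le C(n) \alpha \int_{2B} g^p + C(n) \int_A g^p.
\]
With \eqref{eq:pointwise}, this yields a constant $C_0 = C_0(n,K)$, independent of $\alpha$, for which
\[
\int_B g^p \le C_0 \left( \int_A g^p + \alpha \int_{2B} g^p + \int_B h^p \right).
\]
Adding $C_0 \int_B g^p$ to both sides, we obtain
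\[
\int_B g^p \le \frac{C_0(1+\alpha)}{C_0+1} \int_{2B} g^p + \int_B h^p.
\]
Fix $\alpha$ so small that $\theta := (2^\alpha C_0(1+\alpha)/(C_0+1))^{1/p} < 1$. In terms of
\[
a(r) = r \left( \dashint_{\B^n(x_0,r)} g^p \right)^{\frac1p},
\]
the last estimate implies
\[
a(r) \le \theta a(2r) + r \left( \dashint_{\B^n(x_0,r)} h^p \right)^{\frac1p}.
\]
By \eqref{eq:Dini}, the final term is summable over all small dyadic radii. Hence so is $a(r)$. The Poincar\'e inequality gives $\abs{u_B - u_{2B}} \le C(n) a(2r)$, so the means of $u$ over $\B^n(x_0,2^{-k})$ have a finite limit. If $F(x_0)$ were zero, they would tend to $-\infty$ by the continuity of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Liouville}]
Choose $c \in (0,c_1]$ with $C_2 c^{(n-1)/n} < s_n$. Suppose that \eqref{eq:growth_c} holds, $f \not\equiv y_0$, and $f(x_0) = y_0$. Let $\Omega$ be a ball around $x_0$ with $f(\Omega) \subset V_0$, and let $F = z \circ f\vert_\Omega$. The chart $z$ is bilipschitz on $V_0$ and $J_F = J_f$, so $\abs{DF}^n \le CK J_F + C \abs{F}^n \Sigma$. By Lemmas \ref{lem:ODE} and \ref{lem:finite}, the map $F$ satisfies the assumptions of Lemma \ref{lem:Dini}. As $F(x_0) = 0$, the point $x_0$ is not a Dini point of $\Sigma$.
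\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:fixedK}, and sharpness}\label{sect:main}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:dominated}]
Condition \ref{it:elliptic} gives \ref{it:strong} with $\Sigma = 0$. Condition \ref{it:strong} gives \ref{it:weak} by Lemma \ref{lem:Lorentz}. If \ref{it:weak} holds, then by Theorem \ref{thm:Liouville} the manifold $M$ is $K$-quasiregularly elliptic or dominated by the sphere. By Proposition \ref{prop:dominated}, \ref{it:elliptic} holds in either case.
\end{proof}

The examples below rest on one observation. Let $T \colon \R^n \to T_{y_0} M$ be an orientation-preserving linear similarity, and suppose that $f(x) = \exp_{y_0}(T(x-a))$ near a point $a$. In normal coordinates, the metric is Euclidean up to a quadratic error. Hence
\begin{equation}\label{eq:Sigma_f}
\Sigma_f := \frac{\abs{Df}^n - J_f}{\dist^n(f,y_0)} = O(\abs{x-a}^{2-n})
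\end{equation}
near $a$, and this is locally in $L^{1+\eps}$ for small $\eps > 0$. By the definition of $\Sigma_f$, the map $f$ satisfies \eqref{eq:QRval} with $\Sigma = K\Sigma_f$ for every $K \ge 1$.

\begin{proof}[Proof of Theorem \ref{thm:fixedK}]
In view of the previous proof, it remains to verify \ref{it:strong} with the given $K$ when $M$ is dominated by the sphere. Let $\pi \colon \widetilde{M} \to M$ be the universal cover, which is finite, and let $y_0 \in M$. By the disc theorem, there is a smooth orientation-preserving embedding $\psi \colon \overline{\B^n_1} \to \widetilde{M}$ such that $\pi^{-1}\{y_0\} \subset \psi(\B^n_1)$, and such that near every preimage of $y_0$ the map $\pi \circ \psi$ has the form considered above.

Apply Lemma \ref{lem:Hopf} to $\widetilde{M}$, using translates of $\psi$ on disjoint balls in $\R^n = \S^n \setminus \{\infty\}$, and compose the result with $\pi$. We obtain a map $\S^n \to M$ with finitely many preimages of $y_0$. By a small perturbation away from these points, which creates no new preimages, we make it smooth and constant near $\infty$. Let $f$ be its restriction to $\R^n$. Then $\Sigma_f$ has compact support, satisfies \eqref{eq:Sigma_f} near each preimage of $y_0$, and is bounded elsewhere. Thus $\Sigma_f \in L^1(\R^n) \cap L^{1+\eps}(\R^n)$, as required.
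\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Identify $T_{y_0} M$ with $\R^n$ by an orientation-preserving isometry, and let $\rho > 0$ be less than the injectivity radius of $M$. For (a), let
\[
f(x) = \exp_{y_0} \left( \frac{\rho x}{\max(1,\abs{x})} \right).
\]
Then $\Sigma_f \le C\abs{x}^{2-n}$ for $\abs{x} < 1$ and $\Sigma_f \le C\abs{x}^{-n}$ for $\abs{x} > 1$, so $\Sigma = \Sigma_f$ has the stated properties.

For (b), we use a map into a geodesic; compare \cite[Example 7.1]{KO-Reshetnyak}. Write $\Sigma(x) = h(\abs{x})^n$, so that $\int_0^1 h = \infty$. Let
\[
f(x) = \exp_{y_0} \bigl( \rho e^{u(x)} (1,0,\dots,0) \bigr), \qquad u(x) = -\int_{\min(\abs{x},1)}^1 h(t) \dd t.
\]
This map is continuous and non-constant, is locally Lipschitz outside the origin, and has $f(0) = y_0$. Moreover, $J_f = 0$ and $\abs{Df}^n \le \dist^n(f,y_0) \Sigma$ a.e. In particular $f \in W^{1,n}_\loc(\R^n,M)$, and the claim follows.
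\end{proof}

\section{Proof of Proposition \ref{prop:dominated}}\label{sect:branched}

By passing to the universal cover, we may assume that $M$ is simply connected. If $n \le 3$, then $M$ is diffeomorphic to $\S^n$ by the classification of surfaces and Perelman's theorem \cite{MT}, and the inverse stereographic projection provides a quasiregular map. Hence, for the rest of this section, $M$ is simply connected, dominated by the sphere, and of dimension $n \ge 4$.

We fix a smooth triangulation of $M$ and work in the PL category; balls are closed PL $n$-balls. We use general position and the following standard facts, for which we refer to \cite{Hudson, RS}.
\begin{itemize}
\item Any two families of $k$ disjoint balls in a closed connected $n$-manifold are ambient isotopic, in any given order (the disc theorem).
\item If one ball lies in the interior of another, the closed region between them is homeomorphic to $\S^{n-1} \times [0,1]$ (the annulus theorem).
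\item Any two regular neighborhoods of a compact polyhedron in a closed manifold are related by an ambient isotopy fixing the polyhedron.
\item Orientation-preserving homeomorphisms of $\S^{n-1}$ are isotopic to the identity.
\end{itemize}
We also use a case of the Stallings--Zeeman engulfing theorem \cite{HZ}, \cite[Chapter 7]{Zeeman}: in a closed simply connected manifold of dimension at least four, every finite graph lies in the interior of a ball.

We call a PL map between compact oriented $n$-manifolds \emph{positive} if it is injective and orientation-preserving on every $n$-simplex of some triangulation. A positive map between closed connected manifolds is surjective, and is a local homeomorphism outside a polyhedron of dimension at most $n-2$. If the manifolds are smoothly triangulated Riemannian manifolds, then such a map is Lipschitz and its Jacobian has a positive essential infimum, so it is quasiregular.

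\subsection{Removing the negative simplices}

\begin{lemma}\label{lem:balls}
For every $k \ge 1$, there are balls $V_1, \dots, V_k \subset M$ such that each point of $M$ lies in $\intr V_j$ for all but at most $n$ indices $j$.
\end{lemma}

\begin{proof}
Using general position, we successively choose images $Z_1, \dots, Z_k$ of the $(n-1)$-skeleton under homeomorphisms of $M$, so that any $s$ of them meet in dimension at most $n-s$. Any $n+1$ of them have empty intersection, and the same holds for small open neighborhoods $O_j \supset Z_j$. The compact set $M \setminus O_j$ is covered by finitely many disjoint balls, one in each component of $M \setminus Z_j$. By the disc theorem, these lie in the interior of a single ball $V_j$.
\end{proof}

Let $X_b$ denote the connected sum of $b$ copies of $\S^1 \times \S^{n-1}$, with $X_0 = \S^n$.

\begin{lemma}\label{lem:handles}
There is a positive map $X_b \to M$ for some $b \ge 0$.
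\end{lemma}

\begin{proof}
\emph{Step 1: Many copies of one map.} Apply Lemma \ref{lem:Hopf} with PL homeomorphisms onto a ball $V$. By general position, the resulting map can be approximated, without change on the prescribed balls, by a PL map $g \colon \S^n \to M$ that is injective on each simplex of a triangulation. Call an $n$-simplex \emph{negative} if $g$ reverses its orientation, and let $a$ be the number of negative simplices. Fix a ball $V_0 \subset \intr V$. If the approximation is close enough, then the images of the negative simplices miss $V_0$. Moreover, $g$ maps some ball homeomorphically onto $V_0$, preserving orientation.

Let $k = (n+1)(n+na+1)$, and take $V_1, \dots, V_k$ from Lemma \ref{lem:balls}. Choose orientation-preserving homeomorphisms $\Psi_j$ of $M$ with $\Psi_j(V_0) = V_j$. Let $Y$ be the disjoint union of $k$ spheres, and let $G \colon Y \to M$ equal $\Psi_j \circ g$ on the $j$th one. That sphere contains a ball $S_j$ which $G$ maps onto $V_j$ by an orientation-preserving homeomorphism, and the images of its negative simplices miss $V_j$. Consequently, no $S_j$ meets a negative simplex, and each point of $M$ lies in the image of at most $na$ negative simplices of $Y$.

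\emph{Step 2: Matching negative pieces with positive ones.} Split $\{1,\dots,k\}$ into classes $I_0, \dots, I_n$ of size $n+na+1$. We cut the negative simplices into finitely many \emph{pieces}, and give each piece $P$ an index $j(P)$, so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item The pieces of a simplex are balls with disjoint interiors that cover it. Two of them are disjoint if their indices are in the same class.
\item We have $G(P) \subset \intr V_{j(P)}$, and distinct pieces with the same index have disjoint images.
\end{enumerate}
We treat the negative simplices one at a time. Let $\Delta$ be the next one, and let $W_j$ be the open set obtained from $\intr V_j$ by removing the images of all earlier pieces of index $j$. For each $i$, the sets $W_j$ with $j \in I_i$ cover $M$. Indeed, a point $y$ lies outside $\intr V_j$ for at most $n$ indices. It also lies in the image of at most $na$ earlier simplices, and by (a) each of these excludes at most one further index in $I_i$.

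Take a fine triangulation of $\Delta$. As the pieces of $\Delta$, we use the closed stars of the barycenters of its simplices in the second barycentric subdivision. These are balls with disjoint interiors, and the stars belonging to two distinct simplices of equal dimension are disjoint. By the Lebesgue number lemma, if the triangulation is fine enough, then for each star $P$ belonging to an $i$-simplex there is $j(P) \in I_i$ with $G(P) \subset W_{j(P)}$. Since $G\vert_\Delta$ is injective, (a) and (b) continue to hold.

\emph{Step 3: Surgery.} For each piece $P$, let $P' \subset \intr S_{j(P)}$ be the ball with $G(P') = G(P)$. By (b), the balls $P'$ are pairwise disjoint. Choose pairwise disjoint balls $P'' \subset \intr S_{j(P)}$ with $P' \subset \intr P''$, and balls $P_0 \subset \intr P$. By the annulus theorem, there is a homeomorphism
\[
\varphi_P \colon P \setminus \intr P_0 \longrightarrow P'' \setminus \intr P'
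\]
which maps $\partial P$ to $\partial P'$ and satisfies $G \circ \varphi_P = G$ on $\partial P$. It preserves orientation, because $G$ has opposite orientations on $P$ and $P'$, and $\varphi_P$ takes the inner side of $\partial P$ to the outer side of $\partial P'$.

Remove the interiors of all the disjoint balls $P_0$ and $P''$ from $Y$, and glue each $\partial P_0$ to $\partial P''$ by $\varphi_P$. These gluings are compatible with the orientation, so every component of the resulting manifold is homeomorphic to some $X_b$. Define a map on it by $G \circ \varphi_P$ on each $P \setminus \intr P_0$, and by $G$ elsewhere. The definitions agree along each $\partial P$ and along the glued spheres, and the map is positive. We restrict it to one component.
\end{proof}

\subsection{Removing the handles}

\begin{lemma}\label{lem:ball_map}
There exist disjoint balls $V, V' \subset M$, a ball $U \subset \intr V$, and a positive map $h \colon V \to M$ which is the identity on $\partial V$ and maps $U$ homeomorphically onto $V'$.
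\end{lemma}

\begin{proof}
Let $q \colon X_b \to M$ be given by Lemma \ref{lem:handles}. We first describe $X_b$ as a double. Let $\Gamma \subset \R^{n-1}$ be a bouquet of $b$ circles, and let $Q$ be a regular neighborhood of it in $\R^{n-1}$. Let $\lambda$ be a PL function on $Q$ which is positive in the interior and equals a collar coordinate near $\partial Q$, where it vanishes. The set
\[
H = \{ (x,t) \in Q \times \R : \abs{t} \le \lambda(x) \}
\]
is a manifold with boundary $\{\abs{t} = \lambda(x)\}$, and it collapses to $\Gamma$. It is therefore a regular neighborhood of $\Gamma$ in $\R^n$, that is, a boundary connected sum of $b$ copies of $\S^1 \times [0,1]^{n-1}$. We identify $X_b$ with its double $H \cup H^-$, where $H^-$ is a copy of $H$ with the opposite orientation. Define $w \colon H \to X_b$ by
\[
w(x,t) = \begin{cases}
(x, 3t + 2\lambda(x)) \in H, & t \le -\lambda(x)/3, \\
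(x, -3t) \in H^-, & \abs{t} \le \lambda(x)/3, \\
(x, 3t - 2\lambda(x)) \in H, & t \ge \lambda(x)/3.
\end{cases}
\]
This map is well defined and positive. It is the identity on $\partial H$, and it takes the middle region homeomorphically onto $H^-$.

Next, by precomposing $q$ with homeomorphisms isotopic to the identity, we arrange that $q$ embeds $H$ into the interior of a ball. Since $1 + (n-2) < n$, we may first move $\Gamma$ into the set where $q$ is a local homeomorphism. Subdivide $\Gamma$ so finely that any two edges with a common vertex lie in an open set on which $q$ is an embedding. If $e$ and $e'$ are disjoint edges, choose a neighborhood $O$ of $e$ which misses $e'$ and on which $q$ is an embedding. Since $1 + 1 < n$, an arbitrarily small isotopy supported in $q(O)$ moves $q(e)$ off $q(e')$, and we lift this isotopy to $O$. The properties already achieved survive small perturbations, so after finitely many steps $q\vert_\Gamma$ is injective. Then $q$ is injective on a neighborhood of $\Gamma$. By engulfing, $q(\Gamma)$ lies in the interior of a ball $V$. By the uniqueness of regular neighborhoods, we may finally shrink $H$ until $q\vert_H$ is an embedding into $\intr V$.

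Define $h \colon V \to M$ by $h = q \circ w \circ (q\vert_H)^{-1}$ on $q(H)$, and as the identity elsewhere. This is a positive map which fixes $\partial V$. Choose a ball $U'$ in the non-empty open set $q^{-1}(M \setminus V)$ on which $q$ is an embedding, and let $V' = q(U')$. Since $q(H) \subset V$, we have $U' \subset \intr H^-$. Thus $U = q(w^{-1}(U'))$ is a ball in $\intr V$, and $h$ maps it homeomorphically onto $V'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dominated}]
Let $V$, $V'$, $U$, and $h$ be as in Lemma \ref{lem:ball_map}. By the disc theorem, there is an orientation-preserving homeomorphism $\Psi$ of $M$ that interchanges $V$ and $V'$. Take two copies $A_0$ and $A_1$ of $V \setminus \intr U \cong \S^{n-1} \times [0,1]$, and map them to $M$ by $h$ and $\Psi \circ h$, respectively.

The outer boundary of $A_0$ and the inner boundary of $A_1$ are both mapped homeomorphically onto $\partial V$. With the boundary orientations, the degrees of these homeomorphisms are $1$ and $-1$. In the same way, the outer boundary of $A_1$ and the inner boundary of $A_0$ are mapped onto $\partial V'$. We glue each of these two pairs by identifying points with the same image. The result is the mapping torus of an orientation-preserving PL homeomorphism of $\S^{n-1}$, and is hence PL homeomorphic to $\S^1 \times \S^{n-1}$.

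We have obtained a positive, and therefore quasiregular, map $\S^1 \times \S^{n-1} \to M$. We precompose it with the conformal covering $\R^n \setminus \{0\} \to \S^1 \times \S^{n-1}$ and with the Zorich map, which is a quasiregular surjection $\R^n \to \R^n \setminus \{0\}$; see \cite[Section I.3]{Rickman}. This gives a non-constant quasiregular map $\R^n \to M$.
\end{proof}

\end{document}
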